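\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[A short proof of a conjecture of Thomassen]{A short proof of Thomassen's conjecture on edge-disjoint Hamilton cycles in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thomassen conjectured in 1982 that sufficiently high connectivity forces $k$ edge-disjoint Hamilton cycles in a tournament. K\"uhn, Lapinskas, Osthus and Patel confirmed this with a connectivity bound of $O(k^2\log^2k)$, which Pokrovskiy reduced to $O(k^2)$. We give a short proof whose only external ingredient is Menger's theorem. It shows that connectivity $k^2+600k$ suffices, which is within a factor of $2+o(1)$ of the optimum.
\end{abstract}

\maketitle

\section{Introduction}

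\subsection{Main result}
By a theorem of Camion~\cite{Camion}, strong connectivity is all that a tournament needs in order to have a Hamilton cycle. Thomassen~\cite{Tho82} conjectured that higher connectivity yields many edge-disjoint Hamilton cycles. Write $f(k)$ for the least integer such that every strongly $f(k)$-connected tournament has $k$ of them. The conjecture asserts that $f(k)$ is finite for all $k$.

This was proved by K\"uhn, Lapinskas, Osthus and Patel~\cite{KLOP}, who obtained $f(k)=O(k^2\log^2k)$ as well as the lower bound $f(k)\ge (k-1)^2/4$. Pokrovskiy~\cite{Pok} then showed that $f(k)=O(k^2)$, with a very large implicit constant. Both proofs are long. Our purpose is to give a short one, which also leads to a better bound.

\begin{thm}\label{thm:main}
For all $k\in\mathbb{N}$, every strongly $(k^2+600k)$-connected tournament contains $k$ edge-disjoint Hamilton cycles.
\end{thm}

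For $k\ge2$ we have $k^2+600k\le 301k^2\le 301k^2\log_2^2k$, so Theorem~\ref{thm:main} contains the main theorems of~\cite{KLOP} and~\cite{Pok}. As an $\ell$-linked digraph is strongly $\ell$-connected, it also contains the corresponding result of~\cite{KLOP} for highly linked tournaments. The constant $600$ was chosen for convenience. The leading term cannot be reduced by more than a factor of two, as a small change to the example in~\cite{KLOP} shows.

\begin{prop}\label{prop:example}
For all $k\ge2$ we have $f(k)\ge\binom{k+1}{2}$.
\end{prop}

\subsection{Related results and methods}
The proof in~\cite{KLOP} first uses sorting networks to pass from connectivity to linkedness. It then combines the Gallai--Milgram theorem with transitive almost dominating sets, covering edges and several rounds of path surgery to deal with the undominated vertices. The proof in~\cite{Pok} also relies on the Gallai--Milgram theorem and almost dominating sets, and builds further gadgets by Ramsey-type arguments. None of these tools is needed here.

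We do keep the outer plan of~\cite{KLOP}: for each cycle one reserves $O(k)$ paths leading from vertices of small out-degree towards vertices of small in-degree, and then finds the cycles one at a time. Comparing degrees in order to find paths of length at most three is an idea used by Pokrovskiy~\cite{Pok}. That shortest paths in tournaments can be removed at little cost was exploited by Kim, K\"uhn and Osthus~\cite{KKO}. Median orders were developed as a tool by Havet and Thomass\'e~\cite{HT}, and Kang, Kim, Kim and Suh~\cite{KKKS} used them to obtain forward paths which survive the deletion of vertices.

The main new step is to replace the Gallai--Milgram path cover by a partition into subtournaments, each equipped with a median order. Unlike a path, such a subtournament can give up vertices and still be traversed between the same two endvertices. This is what makes dominating sets and absorption unnecessary.

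\subsection{Organization of the paper}
Section~\ref{sec:notation} fixes notation and Section~\ref{sec:sketch} outlines the argument. Section~\ref{sec:paths} deals with Hamilton paths and median orders. Proposition~\ref{prop:example}, which is not used elsewhere, is proved in Section~\ref{sec:example}. In Section~\ref{sec:one} we find one Hamilton cycle in a tournament from which a few edges have been removed at each vertex, and in Section~\ref{sec:many} we iterate this to prove Theorem~\ref{thm:main}. We close with some remarks in Section~\ref{sec:remarks}.

\section{Notation}\label{sec:notation}

All paths and cycles are directed, and \emph{disjoint} means vertex-disjoint. The edge from $x$ to $y$ is denoted by $xy$, and two vertices are \emph{adjacent} if they are joined by an edge in either direction. A path \emph{from $B$ to $A$} has its first vertex in the set $B$ and its last vertex in the set $A$. For a digraph $D$, we let $N^-_D(x)$ be the set of in-neighbours of $x$, and $d^-_D(x):=|N_D^-(x)|$. The smallest of all in- and out-degrees in $D$ is denoted by $\delta^0(D)$. The subdigraph induced by $U$ is $D[U]$, and $[k]:=\{1,\dots,k\}$.

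A digraph $D$ is \emph{strongly $\ell$-connected} if it has more than $\ell$ vertices and remains strongly connected whenever fewer than $\ell$ vertices are deleted. In this case $\delta^0(D)\ge\ell$. We use Menger's theorem in the following form (see e.g.~\cite{BG}).

\begin{thm}[Menger]\label{thm:menger}
If $A$ and $B$ are sets of at least $\ell$ vertices each in a strongly $\ell$-connected digraph, then there are $\ell$ disjoint paths from $B$ to $A$.
\end{thm}

\section{Sketch of the proof of Theorem~\ref{thm:main}}\label{sec:sketch}

Let $A$ consist of the vertices of smallest in-degree and $B$ of those of smallest out-degree. We apply Menger's theorem once, and reserve $t=2i+1$ disjoint paths from $B$ to $A$ for the $i$th cycle. When we come to construct this cycle, we must avoid the edges of the earlier cycles and of the paths reserved for later ones. So fewer than $t$ edges are forbidden at each vertex.

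Among the permitted edges, we choose $t$ disjoint paths $P_1,\dots,P_t$ from $B$ to $A$ with as few vertices as possible. A greedy colouring splits the remaining vertices into $t$ sets $V_1,\dots,V_t$, none of which spans a forbidden edge. We fix a median order of each $V_j$. The Hamilton cycle will visit $P_1,V_1,P_2,V_2,\dots,P_t,V_t$ in turn, entering each $V_j$ at its first vertex and leaving it at its last.

For this we need $2t$ connecting paths. The minimality of the $P_j$ and the choice of $A$ and $B$ give us such paths of length at most four, even if $O(t)$ prescribed vertices have to be avoided. Their interior vertices are taken from the sets $V_j$. We make sure that they form less than half of every initial and every final segment of each median order. What is left of $V_j$ then still has a Hamilton path from its first to its last vertex.

\section{Hamilton paths with prescribed endvertices}\label{sec:paths}

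Given an ordering $v_1,\dots,v_n$ of the vertices of a tournament, an edge $v_iv_j$ is \emph{forward} if $i<j$. Call the ordering \emph{good} if every vertex except $v_1$ receives a forward edge and every vertex except $v_n$ sends one. We claim no novelty for the next lemma. We believe that it goes back to Thomassen~\cite{Tho80}, in the language of acyclic spanning subdigraphs.

\begin{lem}\label{lem:good}
A tournament with a good ordering $v_1,\dots,v_n$ has a Hamilton path from $v_1$ to $v_n$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n\le2$ being clear. Let $n\ge3$, and let $j\ge2$ be the largest index such that $v_j$ has no in-neighbour among $v_2,\dots,v_{j-1}$. (The index $2$ has this property.) Since the ordering is good, both $v_1v_j$ and $v_{n-1}v_n$ are edges, and the latter shows that $j<n$.

Delete $v_1$ and move $v_j$ to the front. Every forward edge not incident to $v_1$ is still forward, so every vertex except $v_n$ still sends a forward edge. Each of $v_2,\dots,v_{j-1}$ now receives a forward edge from $v_j$. By the maximality of $j$, each of $v_{j+1},\dots,v_n$ receives a forward edge from a vertex other than $v_1$. So the new ordering is good, and by induction there is a path from $v_j$ to $v_n$ through all vertices except $v_1$. Adding the edge $v_1v_j$ completes the proof.
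\end{proof}

A \emph{median order} of a tournament is an ordering $v_1,\dots,v_n$ which maximizes the number of forward edges. We say that a set $W$ is \emph{sparse} in this order if, for every $p\in[n]$, it contains fewer than $p/2$ of the first $p$ vertices and fewer than $p/2$ of the last $p$ vertices. Taking $p=1$ shows that $v_1,v_n\notin W$.

\begin{lem}\label{lem:median}
If $W$ is sparse in a median order $v_1,\dots,v_n$ of a tournament $H$, then $H-W$ has a Hamilton path from $v_1$ to $v_n$.
\end{lem}

\begin{proof}
For $1\le p<n$, the vertex $v_{p+1}$ has at least $p/2$ in-neighbours among $v_1,\dots,v_p$, as otherwise moving it to the front would increase the number of forward edges. One of these in-neighbours lies outside $W$. By symmetry, every vertex except $v_n$ has a later out-neighbour outside $W$. So the induced ordering of $H-W$ is good, and Lemma~\ref{lem:good} applies.
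\end{proof}

\section{A lower bound}\label{sec:example}

The following is the construction of~\cite[Section~5]{KLOP}, with fewer edges going backwards.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $\ell:=\binom{k+1}{2}-1$. Take disjoint strongly $\ell$-connected tournaments on sets $X$ and $Y$, and $k$ further vertices $z_1,\dots,z_k$ with edges $z_iz_j$ for all $i<j$. Add all edges from $X$ to the $z_i$ and from the $z_i$ to $Y$. Direct all edges between $X$ and $Y$ towards $Y$, except for a matching of $\ell$ edges directed towards $X$. After deleting fewer than $\ell$ vertices, the remainders of $X$ and $Y$ are strongly connected and are joined by edges in both directions. It follows that the whole tournament is strongly $\ell$-connected.

Suppose that it has $k$ edge-disjoint Hamilton cycles. They use $k$ edges into $z_i$, and at least $k-i+1$ of these come from $X$. So in total they leave $X$ at least $\binom{k+1}{2}=\ell+1$ times, and must enter $X$ equally often. But only $\ell$ edges enter $X$.
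\end{proof}

\section{Finding one Hamilton cycle}\label{sec:one}

\begin{lem}\label{lem:one}
Let $t,m\in\mathbb{N}$ with $m\ge44t$, and let $T$ be a tournament with $\delta^0(T)\ge m+144t$. List the vertices of $T$ by non-decreasing in-degree, and let $A$ and $B$ consist of the first $m$ and the last $m$ vertices respectively. Let $D$ be obtained from $T$ by deleting edges, so that every vertex is incident to fewer than $t$ deleted edges. If $D$ contains $t$ disjoint paths from $B$ to $A$, then $D$ has a Hamilton cycle.
\end{lem}

\begin{proof}
Since $T$ has more than $2\delta^0(T)$ vertices, $A$ and $B$ are disjoint. Choose disjoint paths $P_1,\dots,P_t$ from $B$ to $A$ in $D$ with as few vertices in total as possible. Let $P_j$ run from $b_j$ to $a_j$, and let $U$ be the set of vertices on none of these paths. By minimality, $P_j$ meets $A$ only in $a_j$, and so $|A\cap U|=m-t\ge43t$.

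\medskip\noindent
\textbf{Claim 1.} \emph{If $D[U]$ contains a path of length at most two from a vertex $y$ to $A$, then $|N_D^-(y)\setminus U|\le4t$.}

\smallskip\noindent
Otherwise $y$ has five in-neighbours in $D$ on some $P_j$. The first of them is followed by at least four vertices of $P_j$. Replacing all the vertices which follow it by the given path, which has at most three vertices, contradicts minimality. This proves Claim~1.

\medskip\noindent
\textbf{Claim 2.} \emph{Let $j\in[t]$ and $v\in S\subseteq U$, where $|S|\le42t$. Then $D$ contains a path from $a_j$ to $v$ with at most three interior vertices, all of which lie in $U\setminus S$. The same holds for a path from $v$ to $b_j$.}

\smallskip\noindent
Reversing all edges exchanges the roles of $A$ and $B$, so it is enough to prove the first statement. Write $a:=a_j$. The set $(A\cap U)\setminus S$ has at least $t$ elements, so one of them, $a'$ say, is adjacent to $v$ in $D$. Let $x\in\{a',v\}$ be the initial vertex of the edge between them. It suffices to find a path in $D$ from $a$ to $x$ with at most two interior vertices, all in $U\setminus S$, since if $x=a'$ we can append the edge $a'v$.

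Either $x=a'$ or $xa'\in E(D)$. Hence Claim~1 applies to $x$, and also to every vertex in $N^-_D(x)\cap U$. Let $Z$ be the set of vertices in $N^-_D(x)\cap U$ which lie outside $A\cup S$ and are adjacent to $a$ in $D$. Then
\[
|Z|\ge(\delta^0(T)-t)-4t-(m+42t)-t\ge96t.
\]
If $az\in E(D)$ for some $z\in Z$, then $azx$ is the required path. So assume that $Z\subseteq N^-_T(a)$, and pick $z\in Z$ whose in-degree in $T[Z]$ is at most $|Z|/2$. As $a\in A$ and $z\notin A$, we have $d_T^-(z)\ge d_T^-(a)$. Therefore
\[
|N_T^-(z)\setminus N_T^-(a)|\ge|N_T^-(a)\setminus N_T^-(z)|\ge|Z|/2\ge48t.
\]
Every $w\in N_T^-(z)\setminus N_T^-(a)$ is distinct from $a$, because $za\in E(T)$, and so $aw,wz\in E(T)$. For fewer than $2t$ such vertices $w$, one of these two edges is missing from $D$. Of the others, at most $4t$ lie outside $U$ (by Claim~1 for $z$) and at most $42t$ lie in $S$. So some $w\in U\setminus S$ satisfies $aw,wz\in E(D)$. Since $zx$ is an edge we have $w\ne x$, and $awzx$ is the required path. This proves Claim~2.

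\medskip
The deleted edges form a graph of maximum degree less than $t$, and $|U|\ge t$. By colouring greedily, starting with $t$ vertices in distinct colours, we can partition $U$ into non-empty sets $V_1,\dots,V_t$ such that each $D[V_j]$ is a tournament. Fix a median order of each $D[V_j]$, and denote its first and last vertices by $u_j$ and $u'_j$. (These coincide if $|V_j|=1$.)

We now choose $2t$ paths in $D$, one at a time: for each $j\in[t]$, a path $Q_j$ from $a_j$ to $u_j$ and a path $R_j$ from $u'_j$ to $b_{j+1}$, where $b_{t+1}:=b_1$. Writing $W$ for the set of interior vertices of the paths chosen so far, we maintain the following properties.
\begin{itemize}
\item[(a)] The interiors of the paths are pairwise disjoint, lie in $U$ and have at most three vertices each.
\item[(b)] For every $j\in[t]$, the set $W\cap V_j$ is sparse in the median order of $D[V_j]$.
\end{itemize}
To choose the next path, put $r_j:=|W\cap V_j|$. Let $S$ consist of $W$ together with the first $2r_j+6$ and the last $2r_j+6$ vertices of every $V_j$ (all of $V_j$ if it has fewer vertices than this). Then $S$ contains all the $u_j$ and $u_j'$. Moreover, $|W|\le6t$ by~(a), and so
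\[
|S|\le|W|+\sum_{j=1}^t(4r_j+12)=5|W|+12t\le42t.
\]
Thus Claim~2 provides the next path, with its interior in $U\setminus S$, and (a) is preserved. To check~(b), consider the first $p$ or the last $p$ vertices of $V_j$. If $p\le2r_j+6$, then none of them has just been added to $W$. If $p>2r_j+6$, then at most $r_j+3<p/2$ of them now lie in $W$. So (b) is preserved too.

Once all $2t$ paths have been chosen, (b) and Lemma~\ref{lem:median} give a Hamilton path $L_j$ of $D[V_j\setminus W]$ from $u_j$ to $u_j'$, for every $j\in[t]$. The paths $P_j$ and $L_j$, together with the interiors of the $Q_j$ and $R_j$, partition the vertex set of $D$. Hence
\[
P_1Q_1L_1R_1\,P_2Q_2L_2R_2\,\dots\,P_tQ_tL_tR_t
\]
is a Hamilton cycle of $D$.
\end{proof}

\section{Finding $k$ edge-disjoint Hamilton cycles}\label{sec:many}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be a strongly $(k^2+600k)$-connected tournament. Put $m:=k^2+132k$ and $t_i:=2i+1$ for $i\in[k]$. As $t_i\le3k$, we have $m\ge44t_i$ and $\delta^0(T)\ge m+144t_i$. Define $A$ and $B$ as in Lemma~\ref{lem:one}. By Theorem~\ref{thm:menger}, there are $k^2+2k=t_1+\dots+t_k$ disjoint paths from $B$ to $A$ in $T$. Divide them into families $\mathcal{P}_1,\dots,\mathcal{P}_k$ with $|\mathcal{P}_i|=t_i$.

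We construct edge-disjoint Hamilton cycles $C_1,\dots,C_k$ in turn, so that $C_i$ uses no edge of a path in $\mathcal{P}_{i+1}\cup\dots\cup\mathcal{P}_k$. Given $C_1,\dots,C_{i-1}$, obtain $D_i$ from $T$ by deleting the edges of these cycles and the edges of all paths in $\mathcal{P}_{i+1}\cup\dots\cup\mathcal{P}_k$. Since the paths are disjoint, every vertex is incident to at most $2(i-1)+2<t_i$ deleted edges. Moreover, $D_i$ contains the $t_i$ paths in $\mathcal{P}_i$. So Lemma~\ref{lem:one}, applied with $t:=t_i$, yields a Hamilton cycle of $D_i$, which we take as $C_i$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The leading constant}
We have shown that $\binom{k+1}{2}\le f(k)\le k^2+600k$ for all $k\ge2$. The gap arises because our greedy colouring needs about $2i$ classes for the $i$th cycle, whereas the example in Section~\ref{sec:example} only forces about $i$ additional backward edges. It would be interesting to know whether $f(k)=(1/2+o(1))k^2$.

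\subsection{Almost complete oriented graphs}
Lemma~\ref{lem:one} also gives a Hamiltonicity criterion in which the connectivity is linear in the number of edges missing at a vertex.

\begin{cor}
Let $t\in\mathbb{N}$. If every vertex of a strongly $188t$-connected oriented graph $D$ is adjacent to all but fewer than $t$ other vertices, then $D$ has a Hamilton cycle.
\end{cor}

\begin{proof}
Extend $D$ to a tournament $T$ and apply Lemma~\ref{lem:one} with $m:=44t$. The required paths exist by Theorem~\ref{thm:menger}.
\end{proof}

\subsection{Algorithms}
The proof in~\cite{KLOP} finds the cycles in polynomial time for fixed $k$. Ours does so even when $k$ is part of the input. The paths $P_j$ can be found by a minimum cost flow computation. The proof of Lemma~\ref{lem:median} only needs an ordering which cannot be improved by moving one vertex to the front or to the back, and such an ordering is reached from any other after at most $\binom n2$ improving moves. All remaining steps are greedy.

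\end{document}
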